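\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\def\R{\mathbb R}
\def\B{\mathcal B}
\def\M{\mathcal M}
\def\I{\mathcal I}
\def\J{\mathcal J}
\def\K{\mathcal K}
\def\D{\mathcal D}
\def\Lie{\mathcal L}
\def\Zb{\underline Z}
\def\di{\partial}
\def\q{\mathfrak q}
\def\ii{\mathfrak i}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Essential B\"acklund transformations]{Geometric characterization and finite-dimensionality of essential B\"acklund transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We single out two properties of the classical soliton-generating B\"acklund transformations: the two equations have no nonconstant function in common, and there are no Darboux invariants (apart, in the autonomous case, from the independent variables). Both properties make sense for transformations of any rank between determined PDE systems in two independent variables, whether hyperbolic, elliptic or evolutionary. We call a transformation essential if it has both.

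We then prove that essential B\"acklund transformations contain no arbitrary functions. Those with a total space of given dimension fall, locally, into finitely many finite-dimensional families. On a dense open set each is real analytic and is determined by a jet whose order depends only on that dimension. Neither hypothesis can be dropped. For inessential transformations, we bound the number of variables on which an arbitrary function can depend.
\end{abstract}
\maketitle

\section{Introduction}

Solutions $u,v$ of the sine-Gordon equation $z_{xy}=\sin z$ are linked by the B\"acklund transformation
\begin{equation}\label{sg}
u_x-v_x=2\lambda\sin\frac{u+v}2,\qquad
u_y+v_y=\frac2\lambda\sin\frac{u-v}2 .
\end{equation}
Four features of this example will concern us:
\begin{enumerate}
\item it is autonomous, i.e., invariant under translations in $x$ and $y$;
\item it implies no identity $w(u,u_x,u_y)=\underline w(v,v_x,v_y)$ with $w$ nonconstant;
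\item no nonconstant function of $u,v$ and their first derivatives is constant along one family of characteristics on every solution;
\item it contains an arbitrary constant, but no arbitrary function.
\end{enumerate}
The purpose of this paper is to show that (4) is forced by (2) and (3), for B\"acklund transformations of any rank between determined systems in two independent variables. Property (1) is needed only to discount the independent variables when these are preserved.

The problem of finding all B\"acklund transformations goes back to Goursat \cite{G}. Finite-dimensionality has been established for several special classes of transformations between hyperbolic Monge-Amp\`ere equations. Clelland \cite{C} classified the homogeneous transformations of rank one. Clelland and Ivey \cite{CI} proved that the wavelike, autonomous, quasilinear transformations of rank one form a finite-dimensional family, apart from some between Monge-integrable equations, and they found the general wavelike problem computationally intractable. Hu \cite{H2} obtained a finite-dimensional subclass in rank two. Without such restrictions, Hu \cite{H1} showed that generic rank-one transformations depend on at most six functions of three variables. Arbitrary functions do occur, notably for holonomic transformations \cite{C} and in the presence of Darboux invariants \cite{CI09,AF}.

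In \S\ref{form} we recall the formulation of B\"acklund transformations as exterior differential systems. In \S\ref{ess} we express (2) and (3) as the vanishing of an integer, the \emph{defect}, and call a transformation \emph{essential} when its defect is zero. We check that the sine-Gordon, pseudospherical, Tzitz\'eica and KdV transformations are essential, and we compute the characteristic covectors of the PDE system whose solutions are the B\"acklund transformations themselves. In \S\ref{fin} we prove that transformations of defect $d$ depend on functions of at most $d$ variables (Theorem \ref{growth}). Our main result is Theorem \ref{main}: \emph{the essential transformations with a total space of given dimension form finitely many finite-dimensional families, each described by rational structure equations.} In particular, quasilinearity and rank one are not needed for finite-dimensionality. In \S\ref{disc} we show that both hypotheses are necessary and discuss what remains open.

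The proof replaces explicit prolongation by the integrability of characteristics \cite{GQS,Ga}. The idea of using that theorem to pass from vector fields to their brackets is familiar from Fernando's work in representation theory \cite{F}. Our use of Rosenlicht's theorem to produce differential invariants follows Kruglikov and Lychagin \cite{KL}.

\section{Geometric formulation in arbitrary rank}\label{form}

All objects are smooth, and all equivalences are local.

\subsection{Determined systems in two independent variables}

\begin{definition}\label{det}
An exterior differential system $\I$ is \emph{determined} if it is generated algebraically by 1-forms and 2-forms with the following properties. The kernel of the 1-forms is a distribution $D$ of constant rank $s+2$. At each point there are a basis $\omega^1,\omega^2,\eta^1,\dots,\eta^s$ of $D^*$ and an $s\times s$ matrix $C$, not a multiple of the identity, such that the restrictions to $D$ of the 2-forms in $\I$ are exactly the forms
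\begin{equation}\label{nf}
\alpha_b=b\eta\wedge\omega^1+bC\eta\wedge\omega^2 ,
\end{equation}
where $b$ is an arbitrary row vector. We denote the bundle of these forms by $A\subset\Lambda^2D^*$.
\end{definition}

For the sine-Gordon equation, $D$ is the kernel of $du-p\,dx-q\,dy$, and we may take
\[
\eta^1=dp-\sin u\,dy,\quad \eta^2=dq-\sin u\,dx,\quad \omega^1=dx,\quad\omega^2=dy-dx,
\]
with $C=\operatorname{diag}(0,1)$. Every hyperbolic, elliptic or parabolic Monge-Amp\`ere system is determined, with $s=2$. So is every system $u_y=F(x,y,u,u_x)$ for $u\in\R^s$ in which $C=\di F/\di u_x$ is nowhere scalar.

An evolution system $u_t=F(x,t,u,u_1,\dots,u_\ell)$, with $u_j=\di_x^ju$, $\ell\ge2$ and $\di F/\di u_\ell$ invertible, is also determined. Here we use the coordinates $x,t,u,\dots,u_{2\ell-1}$ and the 1-forms $du_j-u_{j+1}dx-(D_x^jF)\,dt$ for $j<\ell$. Then $\omega^1=dt$, $\omega^2=dx$, and $C$ is nilpotent.

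A complex covector $\xi$ is \emph{characteristic} if $\xi|_D\wedge\alpha=0$ for some nonzero $\alpha\in A\otimes\mathbb C$. The next lemma holds over any algebraically closed field of characteristic zero.

\begin{lemma}\label{lin}
The characteristic covectors form a finite union of linear subspaces $\Xi_\lambda$, indexed by the eigenvalues of $C$. If $\xi$ is not characteristic, then $\xi|_D\ne0$ and the following hold.
\begin{enumerate}
\item If $\beta\in D^*$ and $\xi|_D\wedge\beta\in A$, then $\beta$ is a multiple of $\xi|_D$.
\item If $w\in D$ and $\xi|_D\wedge\iota_w\alpha\in A$ for all $\alpha\in A$, then $w=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero $\alpha_b$ is decomposable exactly when $bC=\lambda b$ for some $\lambda$, and then $\alpha_b=b\eta\wedge(\omega^1+\lambda\omega^2)$. So we take $\Xi_\lambda$ to consist of those $\xi$ whose restriction to $D$ lies in the span of $\omega^1+\lambda\omega^2$ and the forms $b\eta$ with $bC=\lambda b$. Statement (1) holds because $\xi|_D\wedge\beta$ is killed by wedging with $\xi|_D$, and so must vanish.

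For (2), suppose $w\neq0$, and put $w^i=\omega^i(w)$ and $e=\eta(w)$. By (1), all the forms
\[
\iota_w\alpha_b=(be)\,\omega^1+(bCe)\,\omega^2-b(w^1+w^2C)\eta
\]
are multiples of $\xi|_D$. If $w^1=w^2=0$, this forces $Ce=\lambda e$ for some $\lambda$, and $\xi|_D$ is a multiple of $\omega^1+\lambda\omega^2$. Thus $\xi$ is characteristic, a contradiction.

Otherwise $w^1+w^2C$ is nonzero, and so has rank one. Since $s\ge2$, we have $w^2\neq0$ and $C=\lambda_0+cb_0$, where $\lambda_0=-w^1/w^2$, $c$ is a nonzero column and $b_0$ is a nonzero row. Then
\[
\iota_w\alpha_b=(be)(\omega^1+\lambda_0\omega^2)+(bc)\big((b_0e)\,\omega^2-w^2b_0\eta\big).
\]
These forms are all proportional only if $e=\kappa c$ for a scalar $\kappa$. In that case $\xi|_D$ is a multiple of $\kappa(\omega^1+\lambda\omega^2)-w^2b_0\eta$, with $\lambda=\lambda_0+b_0c$. As $b_0C=\lambda b_0$, the covector $\xi$ is again characteristic.
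\end{proof}

\subsection{B\"acklund transformations of determined systems}

A submersion $\pi:(\B,\J)\to(\M,\I)$ is an \emph{integrable extension} if the differential ideal $\J$ is generated algebraically by $\pi^*\I$ and by 1-forms that restrict to a coframing of each fiber. We use the following standard definition \cite{CI,H1}, with no restriction on the fiber dimensions.

\begin{definition}
A \emph{B\"acklund transformation} between determined systems $(\M,\I)$ and $(\underline\M,\underline\I)$ is a system $(\B,\J)$ together with integrable extensions $\pi:\B\to\M$ and $\underline\pi:\B\to\underline\M$.
\end{definition}

The system $\J$ is itself determined. Let $D,A$ be its bundles, and let $Z,\Zb$ be the tangent distributions to the fibers of $\pi,\underline\pi$. Then $D\cap Z=D\cap\Zb=0$, and locally the transformation can be recovered from the quadruple
\[
\sigma=(D,A,Z,\Zb).
\]
Let $A_Z$ be the bundle of 2-forms on $D+Z$ that have $Z$ in their kernel and restrict to elements of $A$. The triple $\sigma_Z=(Z,D+Z,A_Z)$ is pulled back from $\M$. Hence $\sigma$ satisfies these first-order equations:
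\begin{itemize}
\item[(B1)] $d\theta|_D\in A$ for every 1-form $\theta$ annihilating $D$.
\item[(B2)] $\Lie_z\sigma_Z=0$ for every section $z$ of $Z$.
\item[(B3)] For sections $z$ of $Z$ and $e$ of $D$ we have $[z,e]\in D+Z$, and the operator sending $e$ to the $D$-component of $[z,e]$ preserves $A$.
\end{itemize}
Condition (B3) follows from (B2), but it is convenient to list it. Conditions (B2) and (B3) also hold for $\Zb$. We call all these equations together the \emph{B\"acklund system}.

To include autonomous transformations, we allow $\B$ to be equipped with $m\geq 0$ commuting, pointwise independent vector fields $S_1,\dots,S_m$ that preserve $\sigma$. They are part of the data, and equivalences must respect them. For \eqref{sg} we take $S_1=\di_x$ and $S_2=\di_y$. The choice $m=0$ is always permitted.

\section{Essential B\"acklund transformations}\label{ess}

\subsection{Common integrals and Darboux invariants}

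Call a Pfaffian system \emph{basic} if it is pulled back from the local quotient of $\B$ by the flows of the $S_j$. We allow complex coefficients, and we say that $K$ is Frobenius if $dK\equiv0$ modulo $K$.

\begin{definition}
The \emph{defect} of a B\"acklund transformation is the largest rank of a basic Frobenius system, defined on some open subset of $\B$, that either annihilates $Z+\Zb$ or consists of characteristic covectors. The transformation is \emph{essential} if its defect is zero.
\end{definition}

A function killed by $Z+\Zb$ is a function on $\M$ and on $\underline\M$ at once, and we call it a \emph{common integral}. A function with characteristic differential is a \emph{Darboux invariant}. When the eigenvalues of $C$ are real, the Frobenius theorem shows that a transformation is essential exactly when every $S$-invariant common integral and every $S$-invariant Darboux invariant is locally constant. This is the intrinsic form of properties (2) and (3).

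For the rank-one transformations of \cite{C,CI}, with their splitting $T^*\B=L\oplus\underline L\oplus W_1\oplus W_2$, the systems to be tested are $W_1\oplus W_2$ and $L\oplus\underline L\oplus W_i$ for $i=1,2$.

\subsection{Examples}

\subsubsection*{Sine-Gordon}
Use the coordinates $u,v,p=u_x,q=u_y$. The two fibers are spanned by
\[
z=\di_v,\qquad \underline z=\di_u+\lambda\cos\tfrac{u+v}2\,\di_p+\lambda^{-1}\cos\tfrac{u-v}2\,\di_q .
\]
The fields $z,\underline z,[z,\underline z],[z,[z,\underline z]]$ are independent where $\sin u\ne0$, so autonomous common integrals are constant. An autonomous function that is constant along the $y$-characteristics is killed by
\[
\di_q,\qquad Y_1=\di_u-\di_v,\qquad Y_0=\tfrac2\lambda\sin\tfrac{u-v}2\,\di_v+\sin u\,\di_p,\qquad [Y_1,Y_0].
\]
These are independent where $\sin\frac{u+v}2\neq0$. The $x$-characteristics are symmetric, so \eqref{sg} is essential.

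\subsubsection*{Pseudospherical surfaces}
Here $m=0$, $\B$ is the group of Euclidean motions, and $\sigma$ is left-invariant. A subalgebra of the Euclidean algebra that projects onto $\mathfrak{so}(3)$ is either the whole algebra or the stabilizer of a point. The fibers are generated by rotations about two skew normal lines. Each characteristic plane is spanned by two screw motions of nonzero pitch with non-parallel axes. None of these three pairs fixes a point, so each generates the whole algebra, and the transformation is essential.

\subsubsection*{Tzitz\'eica}
The rank-two transformation of $(\ln h)_{xy}=h-h^{-2}$ is $h'=2\alpha\beta-h$, where \cite{RS}
\[
\alpha_x=\frac{h_x\alpha+\lambda\beta}h-\alpha^2,\quad
\alpha_y=\beta_x=h-\alpha\beta,\quad
\beta_y=\frac{h_y\beta+\lambda^{-1}\alpha}h-\beta^2 .
\]
With $p=h_x/h$ and $q=h_y/h$, and $p',q'$ defined likewise, we have
\[
p'=p-2\alpha+\frac{2\lambda\beta^2}{hh'},\qquad q'=q-2\beta+\frac{2\alpha^2}{\lambda hh'} .
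\]
If $\alpha$ varies with $h,h',p,q$ fixed, then $(p',q')$ traces a curve that is not a line. An autonomous common integral, viewed as a function of $(h',p',q')$, is constant on the translates of this curve. It therefore depends only on $h'$, and being also a function of $(h,p,q)$, it is constant.

In the coordinates $h,\alpha,b=\beta/h,p$, the total $y$-derivative is $h_y\di_h+hY_1+h^{-2}Y_2$, where
\[
Y_1=(1-\alpha b)\di_\alpha-b^2\di_b+\di_p,\qquad Y_2=\lambda^{-1}\alpha\,\di_b-\di_p .
\]
The polynomial fields $Y_1,Y_2,[Y_1,Y_2]$ are independent at $\alpha=b=0$, hence on a dense set. The $x$-direction is symmetric, so this transformation is essential.

\subsubsection*{KdV}
For $w_t=w_{xxx}-3w_x^2$, consider the transformation with $x$-part $(w+\underline w)_x=\frac12(w-\underline w)^2$, and take $S_1=\di_x$, $S_2=\di_t$. An autonomous Darboux invariant $I$ satisfies $D_xI=0$. This forces $I=I(w,\underline w)$, and then $I$ is constant.

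On each space of $k$-jets, the two fibers are generated by polynomial vector fields. A nonconstant autonomous common integral and its $x$-derivatives would bound the generic rank of the Lie algebra they generate, independently of $k$, and so would bound the dimension of every orbit. But the orbit through $w=0$ contains the jets of the rational solutions of Adler and Moser \cite{AM}, which depend on arbitrarily many parameters. So this transformation is also essential.

\subsection{The symbol of the B\"acklund system}

Fix a point of $\B$, a covector $\xi$, and a function $f$ that vanishes at the point and has differential $\xi$ there. A \emph{variation} $\dot\sigma$ is a tangent vector at $\sigma$ to the variety of quadruples in the tangent space. Perturbing $\sigma$ by $f\dot\sigma$ changes the B\"acklund system at the point, to first order, by an expression bilinear in $\xi$ and $\dot\sigma$. This is its \emph{symbol}.

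For a vector $v$, write $(\xi\otimes v)\cdot\sigma$ for the value of $\Lie_{fv}\sigma$ at the point. Since the B\"acklund system is invariant under diffeomorphisms, these \emph{trivial} variations are killed by the symbol.

\begin{prop}\label{symbol}
Suppose that $\xi$ is not characteristic and does not annihilate $Z+\Zb$. Then every variation killed by the symbol at $\xi$ equals $(\xi\otimes v)\cdot\sigma$ for a unique $v$.
\end{prop}

This too is a statement of linear algebra, valid over any algebraically closed field of characteristic zero. It uses only \eqref{nf} and $D\cap Z=D\cap\Zb=0$.

\begin{proof}
We may assume that $\xi(z)\ne0$ for some $z\in Z$. If $(\xi\otimes v)\cdot\sigma=0$, then $\xi\otimes v$ preserves both $D$ and $Z$, so $v\in D\cap Z=0$. This proves uniqueness.

Now let $\dot\sigma$ be killed by the symbol. Condition (B2) gives
\[
\xi(z)\,\dot\sigma_Z+(\xi\otimes\dot z)\cdot\sigma_Z=0 ,
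\]
where $\dot z$ is a variation of $z$ compatible with that of $Z$. After subtracting a trivial variation, we therefore have $\dot\sigma_Z=0$.

The subspace $D$ now moves within $D+Z$, by a linear map $h:D\to Z$, and $A$ is carried along with it. For $\theta$ annihilating $D$ we have $\dot\theta|_D=-\theta\circ h$, so (B1) gives $\xi|_D\wedge(\theta\circ h)\in A$. Such $\theta$ span $Z^*$. By Lemma \ref{lin}(1), $h=\xi|_D\otimes v$ for some $v\in Z$. The trivial variation given by $v$ does not move $\sigma_Z$, so by subtracting a multiple of it we arrange that $D$, $A$ and $Z$ are all fixed.

It remains to show that $\Zb$ is fixed. Let $w$ be the variation of some $\underline z\in\Zb$. For a section $e$ of $D$, the bracket $[\underline z,e]$ changes by $-\xi(e)w$. By the first half of (B3) for $\Zb$, we have $w\in D+\Zb$. Let $w'$ be its $D$-component. By the second half, the endomorphism $\xi|_D\otimes w'$ of $D$ preserves $A$. This says that $\xi|_D\wedge\iota_{w'}\alpha\in A$ for all $\alpha\in A$, so $w'=0$ by Lemma \ref{lin}(2).
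\end{proof}

\section{Finite-dimensionality of essential B\"acklund transformations}\label{fin}

Fix $n=\dim\B$. We first divide all transformations of this dimension into irreducible families, and then study the generic member of a family.

\subsection{Families of transformations}

The quadruples $\sigma$ in $\R^n$ with given ranks form a variety. It is covered by finitely many standard affine charts, in each of which $D,A,Z,\Zb$ are graphs over coordinate subspaces. A \emph{type} is a choice of $m$, of the ranks, and of one such affine chart. There are finitely many types, and we fix one.

Put $\nu=n-m$. Coordinates $x^1,\dots,x^n$ on an open subset of $\B$ are \emph{admissible} if $S_j=\di/\di x^{\nu+j}$ and $\sigma$ takes values in the chosen affine chart. In such coordinates $\sigma$ is a vector-valued function $\psi(x^1,\dots,x^\nu)$. Every point has admissible coordinates of some type.

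Let $R$ be the ring of real polynomials in the components of $\psi$ and their formal derivatives $\di^\alpha\psi$. By the Ritt--Raudenbush theorem \cite{K}, the radical differential ideals of $R$ satisfy the ascending chain condition, and each is the radical of a finitely generated differential ideal.

From now on, $v$ denotes a vector field on $\R^n$ whose components are polynomials in $x^1,\dots,x^\nu$. The Lie derivative $\Lie_v\psi$ is a linear first-order differential expression in $v$ with coefficients in $R$. Define a derivation $\delta_v$ of $R$ by
\[
\delta_v(\di^\alpha\psi)=\di^\alpha(\Lie_v\psi)\big|_{x=0}.
\]

Let $O$ be a nonempty open subset of a B\"acklund transformation, covered by admissible coordinate systems. Let $\ii(O)\subset R$ consist of the polynomials that vanish in all admissible coordinates at all points of $O$. This is a radical differential ideal. It is preserved by each $\delta_v$, as we see by differentiating along the flow of $v$. Call $O$ \emph{stable} if $\ii(O')=\ii(O)$ for every nonempty open $O'\subset O$.

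\begin{lemma}
Every such $O$ contains a stable set. If $O$ is stable, then $\ii(O)$ is prime.
\end{lemma}

\begin{proof}
The first claim follows from the ascending chain condition. For the second, let $PQ\in\ii(O)$ and $P\notin\ii(O)$. Then $P$ is nowhere zero in some coordinate system, defined on some $O'\subset O$. At a fixed point of $O'$, the values of $P$ and $Q$ are rational functions of a finite jet of the coordinate system, and these jets fill a Zariski open subset of an affine space. The first function is nonzero, so the second vanishes identically. Thus $Q\in\ii(O')=\ii(O)$.
\end{proof}

A \emph{family} is a prime ideal $\q$ that is the intersection of the ideals $\ii(O)$ over some collection of stable sets. These sets, which may lie in different transformations, are its \emph{members}.

\begin{lemma}\label{cover}
Let $\mathcal C$ be any collection of stable sets. To each family $\q$ with members in $\mathcal C$, assign a polynomial $\Delta_\q\notin\q$. Then there are finitely many such families with the property that every $O\in\mathcal C$ satisfies $\q\subset\ii(O)$ and $\Delta_\q\notin\ii(O)$ for one of them.
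\end{lemma}

\begin{proof}
Suppose not. Among the subcollections that cannot be covered in this way, choose one for which the intersection $\mathfrak r$ of the ideals $\ii(O)$ is maximal. If $PQ\in\mathfrak r$ with $P,Q\notin\mathfrak r$, then each $\ii(O)$ contains $P$ or $Q$. This splits the subcollection into two parts with larger intersections, both of which can be covered. So $\mathfrak r$ is prime, and is a family. The sets with $\Delta_{\mathfrak r}\in\ii(O)$ can be covered, by maximality, and $\mathfrak r$ covers the rest. This is a contradiction.
\end{proof}

\subsection{Families of bounded defect}

Let $\q$ be a family whose members have defect at most $d$. Let $\K$ be the fraction field of $R/\q$. It carries the derivations $\di_1,\dots,\di_\nu$ and $\delta_v$, and the $\di_i$ extend to an algebraic closure $\overline\K$. The image of $\psi$ defines a quadruple $\sigma$ over $\K$.

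A constructible condition that holds on all members also holds for this generic quadruple. So $\sigma$ satisfies the B\"acklund system and $D\cap Z=D\cap\Zb=0$. It also has the normal form \eqref{nf} over $\overline\K$, since that condition is constructible by Chevalley's theorem. The bound on the defect is inherited as well.

\begin{lemma}\label{generic}
Let $K$ be a Frobenius subspace of the $\overline\K$-span of $dx^1,\dots,dx^\nu$. If $K$ annihilates $Z+\Zb$, or consists of characteristic covectors, then $\dim K\le d$.
\end{lemma}

\begin{proof}
Take a basis of $K$ in reduced echelon form. Its coefficients lie in a ring $R'=(R/\q)[1/\Delta][\vartheta]$, where $\Delta\notin\q$ and $\vartheta\in\overline\K$. We may choose $\Delta$ so that the minimal polynomial of $\vartheta$ has coefficients in $(R/\q)[1/\Delta]$ and invertible discriminant. Then $R'$ is closed under the $\di_i$.

Some member has admissible coordinates in which $\Delta\neq0$. Choosing a smooth complex root of the minimal polynomial there gives a differential homomorphism from $R'$ to the smooth functions of $x^1,\dots,x^\nu$ on an open set. It carries $K$ to a basic Frobenius system of the same rank. Annihilating $Z+\Zb$ is a polynomial identity. So is consisting of characteristic covectors, since it says that the maximal minors of $\alpha\mapsto\xi|_D\wedge\alpha$ vanish identically on $K$. Both conditions are therefore preserved, and the rank is at most $d$.
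\end{proof}

Let $\D=\K[\di_1,\dots,\di_\nu]$ be the ring of linear differential operators, filtered by order. The space $\Omega$ of K\"ahler differentials of $\K$ over $\R$ is a left $\D$-module generated by the components of $d\psi$. Let $\Omega_k$ be the span of the $d\,\di^\alpha\psi$ with $|\alpha|\le k$.

We regard $\D^n$ as the space of linear differential expressions in $v$. There is a $\D$-linear map
\[
\gamma:\Omega\to\D^n,\qquad \gamma(d\,\di^\alpha\psi)=\di^\alpha(\Lie_v\psi).
\]
It is well defined because the $\delta_v$ preserve $\q$. For $a\in\K$, evaluating $\gamma(da)$ on $v$ at the origin gives $\delta_va$. Informally, $\ker\gamma$ measures deformations modulo changes of coordinates, and $\operatorname{coker}\gamma$ measures symmetries.

The \emph{characteristic variety} of a finitely generated $\D$-module is the zero set in $\overline\K^{\,\nu}$ of the annihilator of its graded module, for any good filtration. If it has dimension at most $d$, then the $k$th step of a good filtration has dimension $O(k^d)$ over $\K$. We use Gabber's theorem \cite{Ga} in the following form: for a finitely generated module over $\overline\K[\di_1,\dots,\di_\nu]$, the radical of this annihilator is closed under the Poisson bracket. Each of its minimal primes $\mathfrak p$ is then closed under the bracket too. Indeed, if $f,g\in\mathfrak p$ and $h\notin\mathfrak p$ lies in all the other minimal primes, then $h^2\{f,g\}\equiv\{hf,hg\}\equiv0$ modulo $\mathfrak p$.

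\begin{prop}\label{modules}
The characteristic varieties of $\ker\gamma$ and $\operatorname{coker}\gamma$ have dimension at most $d$.
\end{prop}

\begin{proof}
The linearized B\"acklund system and the Lie derivative give first-order maps of free modules
\[
\D^{e_1}\longrightarrow\D^{e_0}\longrightarrow\D^n ,
\]
where $e_1$ is the number of equations and $e_0$ is the number of components of $\psi$. The second map is the surjection $\D^{e_0}\to\Omega$ followed by $\gamma$, and this surjection kills the image of the first map. So we have a complex. Its middle homology maps onto $\ker\gamma$, and its last homology is $\operatorname{coker}\gamma$.

By Proposition \ref{symbol}, dualized, the complex of symbols is exact in the middle and surjective on the right at every $\xi$ outside
\begin{equation}\label{union}
(Z+\Zb)^\perp\cup\bigcup_\lambda\Xi_\lambda .
\end{equation}
The graded module of the homology is a subquotient of the homology of the graded complex. Hence both characteristic varieties lie in \eqref{union}.

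An irreducible component of either variety, with prime ideal $\mathfrak p$, therefore lies in one of the linear spaces in \eqref{union}. Let $K$ be the linear span of the component. The linear elements of $\mathfrak p$ are the symbols of the vector fields annihilated by $K$. The Poisson bracket of the symbols of two vector fields is the symbol of their Lie bracket, so Gabber's theorem shows that $K$ is Frobenius. By Lemma \ref{generic}, $\dim K\le d$.
\end{proof}

For $l\geq0$, let $\K^{(l)}\subset\K$ be the subfield killed by all $\delta_v$ for which the $l$-jet of $v$ vanishes at the origin. Equivalently, $a\in\K^{(l)}$ when $\gamma(da)$ has order at most $l$. The elements of $\K^{(0)}$ are the rational \emph{differential invariants} of the family.

\begin{theorem}\label{growth}
For given $n$ and $d$ there are finitely many families with the following properties. Every B\"acklund transformation of dimension $n$ and defect at most $d$ satisfies the equations of one of them near each point of a dense open set. In each family, the number of algebraically independent differential invariants of order at most $k$ is $O(k^d)$.
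\end{theorem}

A function of $d$ variables has on the order of $k^d$ Taylor coefficients of order at most $k$. So the theorem says that these transformations depend on functions of at most $d$ variables.

\begin{proof}
For the first claim, apply Lemma \ref{cover} to each type, with $\Delta_\q=1$. For the second, algebraically independent invariants have linearly independent differentials, and $\gamma$ maps these into the $n$-dimensional space of expressions of order zero. Their number is therefore at most $n+\dim(\ker\gamma\cap\Omega_k)$. The induced filtration of $\ker\gamma$ is good, so Proposition \ref{modules} applies.
\end{proof}

\subsection{Families of defect zero}

Let $P_l\to O$ be the bundle of $l$-jets of admissible coordinate systems, centered at points of $O$. Composing a coordinate system with the flow of $-v$ gives a tangent vector to $P_l$. This identifies the tangent space with the space of $l$-jets of fields $v$ at the origin. The $(l-1)$-jet of $v$ does not depend on the coordinate system chosen to represent the point of $P_l$. Its components are the \emph{canonical 1-forms} on $P_l$. Their exterior derivatives, evaluated on $v$ and $v'$, are given up to sign by the $(l-1)$-jet of $[v,v']$; see \cite{Ko}.

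\begin{prop}\label{structure}
Let $\q$ be a family with essential members. There are an integer $l\ge1$, a polynomial $\Delta\notin\q$, elements $a=(a^1,\dots,a^\mu)$ of $\K^{(l)}$, and real rational functions $c^I_{JK},F_I,\Psi$ of $\mu$ variables with the following property.

Suppose that $\q\subset\ii(O)$, and that $\Delta\ne0$ at the center of some admissible coordinate system in $O$. Then near the $l$-jet of this system, $a$ is a smooth function on $P_l$, and the canonical forms extend to a coframing $(\varphi^I)$ such that
\begin{equation}\label{cartan}
d\varphi^I=\tfrac12c^I_{JK}(a)\,\varphi^J\wedge\varphi^K,\qquad
da=F_I(a)\,\varphi^I,\qquad \psi=\Psi(a).
\end{equation}
\end{prop}

\begin{proof}
By Proposition \ref{modules}, $\ker\gamma$ and $\operatorname{coker}\gamma$ are finite-dimensional over $\K$. The first fact shows that each $\K^{(l)}$ has finite transcendence degree over $\R$, because the expressions of order at most $l$ form a finite-dimensional space. The second gives integers $l\ge1$ and $k\ge l$ such that, whenever $|\alpha|=l$,
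\begin{equation}\label{top}
\di^\alpha v^i+(\text{terms of order less than }l)\in\gamma(\Omega_k).
\end{equation}

Consider the unipotent group of $(k+1)$-jets of admissible coordinate changes that agree with the identity to order $l$. It acts algebraically on the irreducible variety of $k$-jets defined by $\q$. Its orbits are tangent to the $\delta_v$ for which $v$ has vanishing $l$-jet. Rosenlicht's theorem \cite{R} says that the transcendence degree of the field of rational invariants equals the codimension of a generic orbit. Hence any $\beta\in\Omega_k$ for which $\gamma(\beta)$ has order at most $l$ is a $\K$-linear combination of differentials of elements of $\K^{(l)}$.

By \eqref{top}, we can therefore choose $b_1,b_2,\ldots\in\K^{(l)}$ so that the $\gamma(db_j)$, together with the $\di^\alpha v^i$ for $|\alpha|<l$, form a basis of the expressions of order at most $l$.

Whenever $\q\subset\ii(O)$, an element $b\in\K^{(l)}$ defines a function on $P_l$ where its denominator can be made nonzero. Its derivative along $v$ is $\delta_vb$. Thus the canonical forms and the $db_j$ make up a coframing $(\varphi^I)$, away from the zeros of a polynomial not in $\q$. Let $(E_I)$ be the dual frame.

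Each $E_I$ is represented by an $l$-jet $v$ with coefficients in $\K$. So the derivatives $E_Ib$, for $b\in\K^{(l)}$, are given by elements of $\K$. So are the structure functions of the coframing, by the formula for the derivatives of the canonical forms. On every member, all these are functions on $P_l$, and so are killed by $\delta_v$ when $v$ has vanishing $l$-jet. Since $\q$ is the intersection of the ideals of its members, the same is true in $\K$. Thus the structure functions lie in $\K^{(l)}$, and the $E_I$ act as derivations of $\K^{(l)}$. The components of $\psi$ also lie in $\K^{(l)}$, because $l\geq1$.

Let $\mathcal F_j\subset\K^{(l)}$ be the field generated over $\R$ by $\psi$, the structure functions, and their iterated $E_I$-derivatives of order at most $j$. By finiteness of the transcendence degree, some $\mathcal F_{j+1}$ is algebraic over $\mathcal F_j$. Differentiating minimal polynomials shows that $\mathcal F_{j+1}$ is closed under the $E_I$. Let $a^1,\dots,a^\mu$ generate it. The structure functions, the $E_Ia$ and $\psi$ are then rational functions of $a$. These identities in $\K$ give \eqref{cartan} wherever finitely many polynomials outside $\q$ are nonzero, and we let $\Delta$ be their product.
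\end{proof}

Say that two transformations \emph{agree to order $N$} at two points if their quadruples $\sigma$ have the same $N$-jet in suitable admissible coordinates centered at those points. We can now collect our results.

\begin{theorem}\label{main}
For each $n$ there are an integer $N$ and a finite list of systems \eqref{cartan}, with rational coefficients, such that every essential B\"acklund transformation with $\dim\B=n$ has a dense open subset $\B^\circ$ with these properties.
\begin{enumerate}
\item Near each point of $\B^\circ$, the transformation satisfies one of the systems on the list. It is determined up to equivalence by that system and by the value of $a\in\R^\mu$ at a single point.
\item Near each point of $\B^\circ$, the transformation is real analytic in suitable coordinates.
\item If two such transformations $\B_1,\B_2$ agree to order $N$ at points of $\B_1^\circ$ and $\B_2^\circ$, then they are equivalent near those points.
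\end{enumerate}
\end{theorem}

\begin{proof}
For each type, apply Lemma \ref{cover} to all stable sets in essential transformations, using the polynomials $\Delta$ of Proposition \ref{structure}. This gives finitely many families $\q_j$, with polynomials $\Delta_j$ and systems \eqref{cartan}.

Let $\mathcal P$ be the finite set consisting of the polynomial $1$ for each type, the $\Delta_j$, and generators of each $\q_j$ as a radical differential ideal. For $P\in\mathcal P$, let $U_P\subset\B$ be the open set of points at which $P$ is nonzero in some admissible coordinate system of its type. Let $\B^\circ$ be the complement of the boundaries of the $U_P$. It is open and dense.

A point of $\B^\circ$ has a neighborhood $O$ that is contained in, or disjoint from, each $U_P$. This neighborhood contains a stable set, which is covered by some $\q_j$. It follows that $\q_j\subset\ii(O)$, and that $\Delta_j\ne0$ in some admissible coordinates centered at the given point. So \eqref{cartan} holds near a point $f\in P_l$ above it.

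We now use Cartan's argument. Under the map $(\tau,t)\mapsto\exp(\tau\,t^IE_I)f$, the form $\varphi^I$ pulls back to $t^Id\tau+\beta^I$, where $\beta^I$ does not involve $d\tau$. By \eqref{cartan},
\[
\di_\tau a=F_I(a)\,t^I,\qquad \di_\tau\beta^I=dt^I+c^I_{JK}(a)\,t^J\beta^K ,
\]
with $a=a(f)$ and $\beta^I=0$ at $\tau=0$. Setting $\tau=1$, we see that in the coordinates $t$ the function $a$ and the coframing are real analytic, and are determined by $a(f)$.

The $n$ canonical forms given by $v(0)$ vanish exactly on the fibers of $P_l\to\B$. They identify each tangent space of $\B$ with $\R^n$, in such a way that $\sigma$ is given by $\Psi(a)$ and the $S_j$ are standard basis vectors. Restricting to a linear subspace of $t$-space complementary to the fiber through $f$ now proves (1) and (2).

Finally, let $N$ exceed the orders of all elements of $\mathcal P$ and of the numerators and denominators of all the functions $a$. Two points as in (3) belong to the same sets $U_P$, so the same index $j$ serves for both. Corresponding coordinate systems give the same value of $a$, and (3) follows from (1).
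\end{proof}

The theorem applies to autonomous transformations of any rank between wavelike equations, and to autonomous transformations between evolution systems. For the rank-one wavelike transformations studied in \cite{CI}, it takes the following form, with no assumption of quasilinearity.

\begin{cor}
Consider the B\"acklund transformations
\[
u_x=F(u,v,v_x),\qquad v_y=G(u,v,u_y)
\]
between equations $u_{xy}=f(u,u_x,u_y)$ and $v_{xy}=g(v,v_x,v_y)$. Write $p=v_x$ and $q=u_y$, and assume $F_pG_q\ne0,1$. Near each point of a dense open set, one of the following holds:
\begin{enumerate}
\item the transformation implies an identity $w(u,u_x,u_y)=\underline w(v,v_x,v_y)$ with $w$ nonconstant;
\item each equation has a Darboux invariant of order at most two that is not a function of $x$ or of $y$ alone;
\item the transformation belongs to one of the finite-dimensional families of Theorem \ref{main}, with $n=6$.
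\end{enumerate}
\end{cor}

\begin{proof}
We need only show that a nonconstant autonomous Darboux invariant $I$ on $\B$ leads to (2). Say $I=I(u,v,p)$ and $D_yI=0$. If $I_p=0$, then $I_u=-G_qI_v$, and the invariant $D_xI$ has $p$-derivative $(1-F_pG_q)I_v\neq0$. So we may assume $I_p\ne0$.

On the 7-manifold obtained by adjoining $v_{xx}$ to $\B$, the $y$-characteristic distribution has the three independent first integrals $x,I,D_xI$. Its bracket closure thus has rank at most 4. It projects onto the corresponding distribution on a 6-manifold for each of the two equations. Near generic points, each of these therefore has a first integral independent of $x$.
\end{proof}

\section{Discussion}\label{disc}

Both halves of the definition of an essential transformation are needed in Theorem \ref{main}. For the first, take any function $V(u)$ with $VV''\ne(V')^2$, and adjoin to the equation $u_{xy}=V'(u)$ the two potentials
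\[
dv=\tfrac12u_x^2\,dx+V\,dy,\qquad dw=V\,dx+\tfrac12u_y^2\,dy .
\]
Forgetting $v$ or $w$ gives an autonomous B\"acklund transformation. With $p=u_x$ and $q=u_y$, an autonomous invariant of the $y$-characteristics is killed by $\di_q$, $\di_u$, $\di_w$, $V'\di_p+V\di_v$ and $V''\di_p+V'\di_v$, and so is constant. The same holds for $x$. Here $u$ is a common integral, and the transformation contains an arbitrary function of it.

For the second, let $\B$ be the product of two contact 3-manifolds, with contact forms $da-a'dx$ and $db-b'dy$. Let $Z$ be spanned by $z=\di_a-\di_b$. Let $\Zb$ be spanned by the sum $\underline z$ of the contact vector fields with nonvanishing generating functions $g(x,a,a')$ and $h(y,b,b')$. Both quotients are the wave equation. The value of $(\operatorname{ad}z)^{2j}\underline z$ at a point is given by the 1-jets of $\di_a^{2j}g$ and $\di_b^{2j}h$, which can be prescribed independently for $j=0,\dots,5$. So for generic $g$ and $h$ there is no common integral. There are Darboux invariants, however, and $g$ and $h$ are arbitrary functions of three of them each. The equivalences preserving $Z$ depend only on functions of two variables, so they cannot remove this freedom.

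Our method has limitations. It gives no value for $N$ and no explicit list of families, and in particular it does not settle the case left open in the classification of \cite{CI}. The finite-dimensionality theorem of \cite{CI} also covers some quasilinear transformations of positive defect, so it is not entirely contained in Theorem \ref{main}.

Finally, a wavelike transformation that depends explicitly on $x$ and $y$ has these as common integrals. If it has no other common integrals or Darboux invariants, Theorem \ref{growth} shows that it depends on functions of at most two variables. We expect that in rank one these transformations also form a finite-dimensional family, but we have not proved it.

\end{document}
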